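# A short proof of the efficiency theorem for bundled parameters in a linear model for censored data

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the linear model for right-censored data, the unknown log hazard function is evaluated at a residual that depends on the regression coefficients. Ding and Nan (2011) gave a sieve M-theorem for such bundled parameters and deduced that a spline maximum likelihood estimator is asymptotically normal and efficient. We give short proofs of both results. The efficiency proof uses Bernstein's inequality on a finite net, an inverse inequality for polynomials and the first-order condition for a maximum. It needs no bracketing integral, general rate theorem or Hessian of the bundled likelihood, and it allows a wider range for the number of knots. We also make explicit an identifiability requirement that is tacit in the original statement.

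## 1. Introduction

A semiparametric model has *bundled* parameters, in the terminology of Huang and Wellner [5], when its unknown function is evaluated at a point that depends on the Euclidean parameter. Ding and Nan [4] proved a sieve M-theorem for such models (their Theorem 2.1). They used it to show that a spline estimator is efficient in the censored linear model (their Theorem 4.2). The first result is a short deduction from six high-level assumptions. The difficulty lies in the second, whose proof involves a separate rate theorem, six lemmas, bracketing bounds for four classes of functions and estimates for the second derivatives of the likelihood.

Later work has retained this scheme. See Zhao, Wu and Yin [16] for accelerated hazards models, Tang, He, Xu and Zhu [13] for models defined by differential equations, and Matthews and Nan [10] for left-truncated data. Lee, Stoltenberg and Mykland [9] obtained simple efficiency proofs for the partially linear and Cox models by another route. They require approximating models that are contiguous to the truth, and the spline approximation error allowed in [4] is too large to ensure this.

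In this article, we prove the efficiency theorem directly, without using any result of [4]. The model is

$$T=X'\beta_0+e_0, \tag{1.1}$$

where $e_0$ is independent of $(X,C)$ and $C$ is a censoring time. The data are $n$ independent copies of $Z=(Y,\Delta,X)$, with $Y=\min(T,C)$ and $\Delta=1(T\le C)$. The error has hazard $\lambda_0=e^{g_0}$ and cumulative hazard $\Lambda_0$.

Our argument works with a single function, the error in the fitted conditional log hazard:

$$\hat u(t,x)=\hat g_n\{t-x'(\hat\beta_n-\beta_0)\}-g_0(t).$$

The likelihood depends on this function in an elementary way, and bounds it immediately. We then compute its inner product with the efficient direction in two ways. A deterministic calculation gives the information matrix times $\hat\beta_n-\beta_0$, and the first-order condition gives the average efficient score. Equating the two proves the theorem.

The individual tools are familiar. Exponential inequalities on finite-dimensional sieves are treated in [1], approximate efficient score equations in [14, Section 25.8], and perturbations of a sieve estimator in two opposite directions in [12]. For single index models, Kuchibhotla and Patra [7] control the derivative of the fitted function by interpolation, and Kuchibhotla, Patra and Sen [8] deal with an estimator on the boundary of a convex set. The efficient score is due to Ritov and Wellner [11], and the least favorable direction that we approximate is the one used in [4].

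## 2. The sieve M-theorem for bundled parameters

We begin with the general theorem. Write $P$ for expectation over a new observation, with any estimates held fixed. Let $\mathbb P_n$ be the sample average and $\mathbb G_n=\sqrt n(\mathbb P_n-P)$.

Let $\theta=(\beta,\zeta(\cdot,\beta))$ and let $m$ be the criterion function. In the notation of [4], put $U_\theta=\dot m_\beta(\theta;Z)$ and $V_\theta=\dot m_\zeta(\theta;Z)[\mathbf h^*(\cdot,\beta)]$. These are the total derivative in $\beta$ and the derivative in a vector of nuisance directions. For a distance $d$, assumptions (A1)–(A6) of [4] supply the following.

- **(A1)** $d(\hat\theta_n,\theta_0)=O_p(n^{-\xi})$ for some $\xi>0$.
- **(A2), (A4)** $PU_{\theta_0}=PV_{\theta_0}=0$, and both $\mathbb P_nU_{\hat\theta_n}$ and $\mathbb P_nV_{\hat\theta_n}$ are $o_p(n^{-1/2})$.
- **(A5), (A6)** For $W=U,V$, uniformly over sieve elements with $d(\theta,\theta_0)\le cn^{-\xi}$, we have $\mathbb G_n(W_\theta-W_{\theta_0})=o_p(1)$ and
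$$P(W_\theta-W_{\theta_0})=A_W(\beta-\beta_0)+L_W[\zeta(\cdot,\beta)-\zeta_0(\cdot,\beta_0)]+O\{d^\alpha(\theta,\theta_0)\}.$$
Here $A_W$ is a matrix, $L_W$ is linear and $\alpha\xi>1/2$.
- **(A3)** $L_U=L_V$, and $A=A_V-A_U$ is nonsingular.

As in the proof in [4], the constant $c$ may be arbitrarily large, and (A3) applies to the increments in (A6).

**Theorem 2.1.** *Let $m^*_\theta=U_\theta-V_\theta$, and let $B=P(m^*_{\theta_0})^{\otimes2}$ be finite. Under* (A1)–(A6),

$$\sqrt n(\hat\beta_n-\beta_0)=A^{-1}\sqrt n\,\mathbb P_nm^*_{\theta_0}+o_p(1)\to_d N\{0,A^{-1}B(A^{-1})'\}.$$

*Proof.* In the identity

$$\mathbb P_nm^*_{\hat\theta_n}=\mathbb P_nm^*_{\theta_0}+P(m^*_{\hat\theta_n}-m^*_{\theta_0})+(\mathbb P_n-P)(m^*_{\hat\theta_n}-m^*_{\theta_0}),$$

the left side and the last term are $o_p(n^{-1/2})$ by (A1), (A4) and (A5). The middle term on the right is $-A(\hat\beta_n-\beta_0)+o_p(n^{-1/2})$ by (A1), (A3) and (A6). Solve for $\hat\beta_n-\beta_0$ and apply the central limit theorem, using (A2). ∎

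This is Huber's argument [6], and it merely condenses the proofs in [4, 15]. The real simplification is in the application, where we shall not need to verify (A1)–(A6).

## 3. The sieve maximum likelihood estimator in the linear model

Let $\epsilon_0=Y-X'\beta_0$, $N(t)=\Delta1(\epsilon_0\le t)$ and $R(t)=1(\epsilon_0\ge t)$. Fix a bounded interval $[a,b]$, over which all unmarked integrals are taken. In [4], $a$ is the lower end of the range of $\epsilon_0$ and $b$ is the truncation time $\tau$. For $\delta=\beta-\beta_0$ and a function $g$ of one variable, write

$$g^\delta(t,x)=g(t-x'\delta).$$

A dot on such a function denotes differentiation in $t$. The log-likelihood of $(\beta,g)$ for one observation is $l(g^\delta)$, where

$$l(\zeta)=\int\zeta(t,X)\,dN(t)-\int R(t)e^{\zeta(t,X)}\,dt. \tag{3.1}$$

This is the criterion analyzed in [4, Lemma 7.1], with failures after the truncation time counted as censored.

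Let $\mathcal B$ be the parameter set for $\beta$ and $\mathcal X$ the range of $X$. For (3.1) to be defined, we take the splines on a compact interval $J$ containing every $t-x'(\beta-\beta_0)$ with $t\in[a,b]$, $x\in\mathcal X$ and $\beta\in\mathcal B$. Put $h=n^{-\nu}$, and choose $O(1/h)$ simple interior knots that cut $J$ into cells of length $O(h)$. Let $B_j$ be the usual B-splines, with repeated end knots, of a fixed order at least $p$. Here $p\ge3$ is the smoothness index in (C.6) below. The sieve is

$$\mathcal G_n=\Big\{\sum_j\gamma_jB_j:\ \max_j|\gamma_j|\le c_n\Big\}.$$

We take $c_n\to\infty$ with $c_n=o(\log n)$, the growth rate used in [4, Section 7.2]. A sufficiently large constant would serve equally well. The estimator $(\hat\beta_n,\hat g_n)$ is any measurable maximizer of $\mathbb P_nl(g^{\beta-\beta_0})$ over $\mathcal B\times\mathcal G_n$.

The proof in [4] treats the second derivatives of the sieve functions as bounded. We need only one of the following alternatives.

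- **(K)** Either (i) all cells have length at least a constant times $h$, or (ii) $\|\ddot{\hat g}_n\|_\infty\le1/h$ with probability tending to one.

The convention of [4] implies (ii). Alternative (i) covers equally spaced knots and assumes nothing about the fitted spline.

## 4. Asymptotic results

We use the following regularity conditions, keeping the labels of [4].

- **(C.1)** $\mathcal B\subset\mathbb R^d$ is compact and has $\beta_0$ as an interior point.
- **(C.2a)** $\mathcal X$ is bounded.
- **(C.3)** $P(\epsilon_0>b\mid X)$ is bounded away from zero.
- **(C.5)** On the residual scale, the censoring time $C-X'\beta_0$ has a conditional density given $X$ that is uniformly bounded on $[a,b]$.
- **(C.6)** On $[a,b]$, $g_0$ has $k$ derivatives, the last being Hölder continuous of order $p-k\in(0,1]$, where $p\ge3$.

Conditions (C.2b), (C.4) and (C.7) of [4] are not needed, nor is their bound on the derivative of the censoring density.

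We call $\beta_0$ *identifiable* if no other $\beta\in\mathcal B$ gives the true conditional hazard on $[a,b]$. That is, if $g^{\beta-\beta_0}=g_0$ holds $dt\,dF_X$-almost everywhere for some measurable $g$, then $\beta=\beta_0$.

Put $\mu(t)=E(X\mid\epsilon_0\ge t)$. The efficient direction, score and information are

$$\psi(t,x)=-\{x-\mu(t)\}\dot g_0(t),\qquad l^*=\int\psi\,(dN-R\,d\Lambda_0),\qquad I(\beta_0)=P(l^*)^{\otimes2}.$$

**Theorem 4.1.** *Assume model* (1.1), *the five conditions above and* (K). *Suppose that $I(\beta_0)$ is nonsingular and*

$$\frac1{2(p+1)}<\nu<\frac3{16}.$$

*If $\beta_0$ is identifiable, then*

$$\sqrt n(\hat\beta_n-\beta_0)=I^{-1}(\beta_0)\,n^{-1/2}\sum_{i=1}^nl^*(Z_i)+o_p(1)\to_dN\{0,I^{-1}(\beta_0)\}. \tag{4.1}$$

*With or without identifiability,* (4.1) *holds if and only if $\hat\beta_n$ is consistent.*

**Remark.** The range of $\nu$ contains the range $1/\{2(p+1)\}<\nu<1/(2p)$ of [4], since $1/(2p)\le1/6<3/16$. Identifiability is not listed among the conditions of [4], but Section 5 shows that it cannot simply be omitted. Because (4.1) implies consistency, the last assertion covers every case in which the original conclusion holds for this estimator.

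The proof is in Section 7.

## 5. An example concerning identifiability

Let $X$ be Bernoulli$(1/2)$, $\beta_0=0$ and $\lambda_0(t)=e^t$ for $t\ge0$. Let $C$ be standard exponential and independent of $X$. Take $[a,b]=[0,1]$, $\mathcal B=[-4,4]$ and $J=[-5,6]$, with knots at the multiples of $1/\lceil n^\nu\rceil$. All of (C.1)–(C.7) of [4] hold, the densities being differentiated on their supports. Also $I(\beta_0)=P(\Delta=1,Y\le1)/4>0$.

Suppose that $(\beta,g)$ is a maximizer with $|\beta|\le1$. Its likelihood involves $g$ only on $[0,1]$ when $X=0$, and only on $[-1,2]$ when $X=1$. For large $n$, copying B-spline coefficients gives a $\tilde g\in\mathcal G_n$ equal to $g$ on $[0,1]$ and to $g(\cdot+3)$ on $[-4,-1]$. The pair $(\beta+3,\tilde g)$ has the same likelihood. Hence every sample has a maximizer with $|\hat\beta_n|>1$, and (4.1) fails for that choice.

Identifiability is automatic if $\mathcal B$ is small enough, or if the support of $X$ is connected. To see this, let $\tilde X$ be an independent copy of $X$. If $g^\delta=g_0$, then $g_0$ is almost surely invariant, within $[a,b]$, under a shift by $(X-\tilde X)'\delta$. Nonsingularity of $I(\beta_0)$ makes $g_0$ nonconstant, and makes $X'\delta$ nondegenerate for $\delta\ne0$. Both claims follow because a nonconstant continuous function cannot have arbitrarily small periods.

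## 6. Discussion

Three choices keep the proof short. First, the inequalities on $\nu$ are strict, so factors of size $n^{o(1)}$ are harmless and one finite net can replace chaining. Second, the mean of a score has an exact expression in terms of $\hat u$, so no convergence of second derivatives is needed. Third, we use a first-order inequality in place of the spline score equations. It remains valid when some coefficients reach the bound $c_n$.

The proof gives the convergence rate in Theorem 4.1 of [4] up to a factor $n^{o(1)}$. We neither use nor reprove the sharp rate or the consistency of their variance estimator. As in their proof, the window $[a,b]$ is fixed on the scale of the true residual, and the information refers to that window.

## 7. Proof of Theorem 4.1

We write $\lesssim$ for an inequality up to a constant factor. We write $\preceq$ for an inequality up to a nonrandom factor $n^{o(1)}$, valid with probability tending to one. Put

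$$r=h^p+(nh)^{-1/2},\qquad s=h+r^{3/5}h^{-4/5}.$$

These will be the rates for $\hat u$ and its derivative. We have $rs=rh+(r^2/h)^{4/5}$, where

$$rh=n^{-(p+1)\nu}+n^{-(1+\nu)/2},\qquad r^2/h\lesssim n^{-(2p-1)\nu}+n^{-(1-2\nu)}.$$

Our assumptions give $(p+1)\nu>1/2$, $(2p-1)\nu>(2p-1)/(2p+2)\ge5/8$ and $1-2\nu>5/8$. Also $r\ge n^{-1/2}$ and, for large $n$, $r^2\le h$. Therefore, for some $\varepsilon>0$ and all large $n$,

$$rs\le n^{-1/2-\varepsilon},\qquad r\le r/h\le s\le n^{-\varepsilon}. \tag{7.1}$$

### 7.1. Preliminaries and technical lemmas

**The inner product.** For functions of $(t,x)$, let $\langle f_1,f_2\rangle=P\int f_1f_2R\,d\Lambda_0$, with norm $\|\cdot\|$. By (C.3) and (C.6), $\|f\|^2$ lies between positive constant multiples of $E\int f^2(t,X)\,dt$. The process $N$ has intensity $R\lambda_0$ and at most one jump. Hence, using the Cauchy–Schwarz inequality, $F=\int f_1\,dN-\int f_2R\,d\Lambda_0$ satisfies

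$$PF=\langle f_1-f_2,1\rangle,\qquad PF^2\lesssim\|f_1\|^2+\|f_2\|^2. \tag{7.2}$$

The definition of $\mu$ and the martingale variance formula give

$$\langle\psi,f\rangle=0\ \text{ if $f$ depends on $t$ only},\qquad\langle\psi,\psi'\rangle=I(\beta_0). \tag{7.3}$$

**Spline approximants.** By (C.5) and (C.6),

$$P(\epsilon_0\ge t\mid X)=e^{-\Lambda_0(t)}P(C-X'\beta_0\ge t\mid X)$$

is Lipschitz on $[a,b]$, uniformly in $X$. By (C.2a) and (C.3), $\mu$ and $w=\mu\dot g_0$ are therefore Lipschitz. Extend $w$ to $J$ by constants, and extend $g_0$ by its Taylor polynomials of degree $k$ at $a$ and $b$.

We use three standard facts, for splines and polynomials of a fixed order.

1. A function of Hölder smoothness $q$, with $q$ at most the spline order, is uniformly within $O(h^q)$ of a spline [3, Chapter XII].
2. If $g=\sum\gamma_jB_j$, then $\|g\|_\infty\le\max|\gamma_j|\lesssim\|g\|_\infty$, whatever the knots [3, Chapter XI].
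3. A polynomial $\pi$ on an interval $Q$ satisfies $\|\dot\pi\|_Q\lesssim|Q|^{-1}\|\pi\|_Q$, in both the supremum and $L_2$ norms on $Q$. This follows by scaling from the equivalence of norms in finite dimension.

Apply fact 1 to a subset of the knots whose spacings are of exact order $h$. We obtain splines $g_n$ and $w_{nj}$ with

$$\|g_n-g_0\|_\infty\lesssim h^p,\qquad\|w_{nj}-w_j\|_\infty\lesssim h,\qquad j=1,\dots,d. \tag{7.4}$$

By fact 2, $g_n$ and $g_n\pm w_{nj}$ belong to $\mathcal G_n$ for large $n$.

**The parameter set.** For a large constant $L$, let $\Theta_n$ consist of the pairs $\theta=(\delta,g)\in(\mathcal B-\beta_0)\times\mathcal G_n$ such that

$$\|\dot g\|_\infty\le Lc_n/h,\qquad\|\ddot g\|_\infty\le Lc_n/h^2.$$

By fact 3, these bounds hold for $g_n$ and $w_{nj}$, and for $\hat g_n$ under (K)(i). Under (K)(ii) they hold for $\hat g_n$ because $\|\dot g\|_\infty\lesssim\|g\|_\infty+\|\ddot g\|_\infty$. Thus $\hat\theta=(\hat\delta,\hat g_n)$, where $\hat\delta=\hat\beta_n-\beta_0$, lies in $\Theta_n$ with probability tending to one.

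Write $u=g^\delta-g_0$, and $\hat u$ for its value at $\hat\theta$. Since $\|u\|_\infty=o(\log n)$ uniformly on $\Theta_n$, Taylor's formula gives the pointwise bounds

$$|e^u-1|\preceq|u|,\qquad u^2\preceq e^u-1-u\preceq u^2. \tag{7.5}$$

**Lemma 7.1.** *Let $f_\theta$, $\theta\in\Theta_n$, be functions of $Z$ bounded in absolute value by $H_n\ge1$. Suppose that $\theta\mapsto f_\theta(z)$ has Lipschitz constant at most $n$ for the norm $|\delta|+\|g\|_\infty+\|\dot g\|_\infty$. Then, simultaneously for all $\theta\in\Theta_n$,*

$$|(\mathbb P_n-P)f_\theta|\preceq r(Pf_\theta^2)^{1/2}+H_nr^2.$$

*Proof.* The set $\Theta_n$ lies in a ball of radius $n$ in a normed space of dimension $O(1/h)$. By comparison of volumes, it contains an $n^{-2}$-net with $\exp\{O(h^{-1}\log n)\}$ points. At each point, Bernstein's inequality [2, Section 2.8] gives

$$|(\mathbb P_n-P)f_\theta|\le(2yPf_\theta^2/n)^{1/2}+H_ny/n$$

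except with probability $2e^{-y}$. Take $y$ to be a large multiple of $h^{-1}\log n$, so that $y/n\preceq r^2$, and apply the union bound. Moving to the nearest point of the net changes $f_\theta$ by at most $1/n\le r^2$. ∎

We shall apply the lemma to two families. Both are sums of integrals of $g^\delta$, $\dot g^\delta$, $g_n^\delta$, $w_{nj}^\delta$ or $1$, possibly multiplied by $e^{g^\delta}$ and by fixed bounded functions. By the definition of $\Theta_n$, their Lipschitz constants are at most $n^{o(1)}h^{-2}$, which is less than $n$ for large $n$.

**Lemma 7.2.** *If $\|\hat u\|\preceq r$, then $\|\dot{\hat u}\|\preceq s$.*

*Proof.* Suppose that, on an interval $Q$, the derivative of a function $f$ is uniformly within $\eta$ of a polynomial of bounded degree. Integration gives a polynomial $\pi$ with $|\dot f-\dot\pi|\le\eta$ and $|f-\pi|\le\eta|Q|$. By fact 3,

$$\int_Q\dot f^2\lesssim|Q|^{-2}\int_Qf^2+\eta^2|Q|. \tag{7.6}$$

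Fix $x$, and put $f=\hat u(\cdot,x)$ and $\rho=(rh^2)^{2/5}$. Note that $\rho/h=(r^2/h)^{1/5}\to0$. The translated knots cut $[a,b]$ into cells. On each cell of length at least $\rho$, Taylor's formula for $g_0$ lets us use (7.6) with $\eta\lesssim h^{p-1}$.

Let $\kappa$ be the number of shorter cells and $\Gamma$ the Lipschitz constant of $\dot f$. Under (K)(i), only the two end cells can be short, and $\Gamma\preceq h^{-2}$. Under (K)(ii), both $\kappa$ and $\Gamma$ are $O(1/h)$. In either case $\kappa\Gamma^2\preceq h^{-4}$.

Divide $[a,b]$ into equal intervals of length between $\rho$ and $2\rho$. At most $2\kappa$ of them cover the short cells, and on each we use (7.6) with $\eta=2\Gamma\rho$. Adding all the bounds gives

$$\int\dot f^2\preceq\rho^{-2}\int f^2+h^{2p-2}+h^{-4}\rho^3.$$

Averaging over $x$ yields $\|\dot{\hat u}\|\preceq r/\rho+h^{p-1}+h^{-2}\rho^{3/2}$. The first and last terms both equal $r^{3/5}h^{-4/5}$, and $h^{p-1}\le r/h\le s$. ∎

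**Lemma 7.3.** *For all $\delta\in\mathcal B-\beta_0$ near zero and all $g\in C^1(J)$, the function $u=g^\delta-g_0$ satisfies*

$$|\langle\psi,u\rangle-I(\beta_0)\delta|\lesssim|\delta|\,(|\delta|+\|\dot u\|).$$

*Proof.* Put $v=g-g_0$, so that $u=(g_0^\delta-g_0)+v^\delta$. The first summand equals $-\dot g_0(t)x'\delta+O(|\delta|^2)$. By (7.3), its inner product with $\psi$ is $I(\beta_0)\delta+O(|\delta|^2)$.

For the second summand, let $\tilde X$ be an independent copy of $X$. By (7.3) we may subtract $Ev(t-\tilde X'\delta)$, and so

$$|\langle\psi,v^\delta\rangle|\lesssim E\int|v(t-X'\delta)-v(t-\tilde X'\delta)|\,dt.$$

For small $\delta$, the intervals $[a,b]-X'\delta$ and $[a,b]-\tilde X'\delta$ overlap. By Fubini's theorem, the integral is then at most $|(X-\tilde X)'\delta|$ times the integral of $|\dot v|$ over their union. Hence $|\langle\psi,v^\delta\rangle|\lesssim|\delta|\,\|\dot v^\delta\|$. Finally, $\dot v^\delta=\dot u+O(|\delta|)$. ∎

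### 7.2. Proof of the theorem

**Step 1: the rate for $\hat u$.** Let

$$f_\theta=l(g^\delta)-l(g_0)=\int u\,dN-\int(e^u-1)R\,d\Lambda_0.$$

By (7.2) and (7.5), we have $\|u\|^2\preceq-Pf_\theta\preceq\|u\|^2$, $Pf_\theta^2\preceq\|u\|^2$ and $|f_\theta|\preceq1$. Lemma 7.1 gives

$$|(\mathbb P_n-P)f_\theta|\preceq r\|u\|+r^2\qquad\text{on }\Theta_n.$$

At $\theta_n=(0,g_n)$ we have $\|u\|\lesssim r$, so $-\mathbb P_nf_{\theta_n}\preceq r^2$. Since $\mathbb P_nf_{\hat\theta}\ge\mathbb P_nf_{\theta_n}$,

$$\|\hat u\|^2\preceq-Pf_{\hat\theta}\le(\mathbb P_n-P)f_{\hat\theta}-\mathbb P_nf_{\theta_n}\preceq r\|\hat u\|+r^2.$$

This inequality and Lemma 7.2 yield

$$\|\hat u\|\preceq r,\qquad\|\dot{\hat u}\|\preceq s. \tag{7.7}$$

**Step 2: from $\hat u$ to $\hat\beta_n$.** Suppose first that $\beta_0$ is identifiable. Define

$$D(\delta)=E\int_{\{y:\ y+X'\delta,\ y+\tilde X'\delta\in[a,b]\}}\{g_0(y+X'\delta)-g_0(y+\tilde X'\delta)\}^2\,dy.$$

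This function is continuous by dominated convergence. If $D(\delta)=0$, then for almost every $y$ the variable $g_0(y+X'\delta)$ is almost surely constant on the event $\{y+X'\delta\in[a,b]\}$. Let $g(y)$ be its conditional mean on that event, or zero if the event is null. Then $g^\delta=g_0$ almost everywhere. Thus $D$ vanishes on the compact set $\mathcal B-\beta_0$ only at zero.

Adding and subtracting $\hat g_n(y)$ inside the square gives $D(\hat\delta)\lesssim\|\hat u\|^2=o_p(1)$. Hence $\hat\delta=o_p(1)$.

From here on we use only consistency, and not identifiability. Lemma 7.3, together with (7.1) and (7.7), gives

$$\langle\psi,\hat u\rangle=I(\beta_0)\hat\delta+o_p(1)|\hat\delta|. \tag{7.8}$$

Since $I(\beta_0)$ is nonsingular, it follows that $|\hat\delta|\preceq\|\hat u\|\preceq r$.

**Step 3: the first-order condition.** The derivative of (3.1) in a direction $\phi$ is $\dot l(\zeta)[\phi]=\int\phi\,(dN-Re^\zeta dt)$. Fix a coordinate $j$ and a sign $\sigma=\pm1$, and define

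$$\phi_\theta=-\sigma x_j\dot g^\delta+(g_n+\sigma w_{nj}-g)^\delta.$$

The first term arises from varying $\beta_j$, and $\hat\beta_n$ is interior to $\mathcal B$ with probability tending to one. The second arises from moving $g$ toward $g_n+\sigma w_{nj}$ within the convex set $\mathcal G_n$. Writing $\hat\phi=\phi_{\hat\theta}$, we therefore have, with probability tending to one,

$$\mathbb P_n\dot l(\hat g_n^{\hat\delta})[\hat\phi]\le0. \tag{7.9}$$

Since $\psi_j=w_j-x_j\dot g_0$,

$$\hat\phi-\sigma\psi_j=-\sigma x_j\dot{\hat u}-\hat u+\sigma(w_{nj}^{\hat\delta}-w_j)+(g_n^{\hat\delta}-g_0).$$

The last two terms are uniformly $O(h+|\hat\delta|)$ by (7.4). With (7.7), this gives

$$\|\hat\phi-\sigma\psi_j\|\preceq s. \tag{7.10}$$

Now compare the score in (7.9) with the efficient score by setting

$$F_\theta=\dot l(g^\delta)[\phi_\theta]-\sigma l_j^*=\int(\phi_\theta-\sigma\psi_j)\,dN-\int(\phi_\theta e^u-\sigma\psi_j)R\,d\Lambda_0.$$

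On $\Theta_n$ we have $|F_\theta|\preceq1/h$. Also

$$\hat\phi e^{\hat u}-\sigma\psi_j=(\hat\phi-\sigma\psi_j)e^{\hat u}+\sigma\psi_j(e^{\hat u}-1),$$

so (7.2), (7.5), (7.7) and (7.10) give $PF_{\hat\theta}^2\preceq s^2$. By Lemma 7.1 and (7.1),

$$|(\mathbb P_n-P)F_{\hat\theta}|\preceq rs+r^2/h\le2rs.$$

By (7.2), the mean of $F_{\hat\theta}$ is exactly $-\langle\hat\phi,e^{\hat u}-1\rangle$. Consequently,

$$|PF_{\hat\theta}+\sigma\langle\psi_j,\hat u\rangle|\le|\langle\hat\phi-\sigma\psi_j,e^{\hat u}-1\rangle|+|\langle\psi_j,e^{\hat u}-1-\hat u\rangle|\preceq sr+r^2\le2rs.$$

Both errors are $o_p(n^{-1/2})$ by (7.1). Hence (7.9) becomes

$$\sigma\{\mathbb P_nl_j^*-\langle\psi_j,\hat u\rangle\}\le o_p(n^{-1/2}).$$

This holds for both signs and every $j$, so

$$\langle\psi,\hat u\rangle=\mathbb P_nl^*+o_p(n^{-1/2}). \tag{7.11}$$

The variable $l^*$ is bounded, with mean zero and covariance $I(\beta_0)$. Comparing (7.8) with (7.11) first gives $\hat\delta=O_p(n^{-1/2})$, and then

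$$I(\beta_0)\hat\delta=\mathbb P_nl^*+o_p(n^{-1/2}).$$

The central limit theorem yields (4.1). Conversely, (4.1) implies consistency. ∎
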